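# Distribution Privacy Under Function Recoverability at Every Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user holds $n$ independent samples from a probability mass function that is to be concealed from a querier. For each sample the user releases a randomized response. The response must equal a given function of the sample with probability at least $\rho$, and may also be required to be locally differentially private. Distribution privacy is the largest minimax divergence that the user can impose on the querier's estimate. We determine it to within four nats for every function, every $n$, every $\rho$ and every level of differential privacy: it is the logarithm of an explicit weighted sum of the sizes of the inverse atoms of the function. We also determine it to within a universal constant factor. Concealing or adapting the mechanism gains the user only a constant. Correlating the errors across responses gains an unbounded amount, which we again determine to within four nats. For large alphabets we obtain asymptotically exact formulas. One of them gives the minimax divergence risk of classical distribution estimation when the alphabet size is proportional to $n$.

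## I. Introduction

A user draws data independently from a probability mass function (pmf) $P$, and answers a querier who is entitled to a function $f$ of each sample but not to $P$. Each answer is randomized and must be correct with probability at least $\rho$. Nageswaran and Narayan [1] introduced this model. They measured the user's *distribution privacy* $\pi_n$ by the divergence between $P$ and the querier's best estimate of it after $n$ answers.

The basic question is how much privacy remains after $n$ queries. Let $m_1\ge m_2\ge\cdots\ge m_k$ be the sizes of the inverse atoms of $f$. It is shown in [1] that $\pi_n$ never falls below the logarithm of the total size of the $\lfloor1/\rho\rfloor$ largest atoms. For large $n$ and a restricted class of estimators, this is improved there by a term of order $1/n$. When the alphabet is large, however, most of the privacy is spent long before such asymptotics apply. Three questions left open in [1] are the privacy of a single response, the benefit of time-varying responses, and the effect of also requiring local differential privacy (LDP).

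Our main result holds for all parameter values at once. Without an LDP requirement, it says that

$$\left|\;\pi_n-\ln\Bigg(\sum_{j\le 1/\rho}m_j+\sum_{j>1/\rho}m_j\min\Big\{1,\frac{1}{n\rho\,[1+\ln(1+j/n)]}\Big\}\Bigg)\right|\le4 .$$

Theorems 2 and 3 prove this and its LDP counterpart, with explicit strategies for both parties. The converse covers all time-varying and adaptive mechanisms, so the three questions are answered to within a universal additive constant. Theorem 4 finds the order of $\pi_n$ in the only case where it can be small. Theorems 5 and 6 are asymptotically exact, for $n$ much smaller than $k$ and for $n$ proportional to $k$, respectively. Theorem 7 treats responses with correlated errors.

The closest prior work is [1], which builds on the data privacy model of [2]. Proposition 1 below adapts its achievability argument. We do not use the converse stated in [1, Theorem 4], because the reduction behind it lets the mechanism depend on $P$, which the order of optimization does not allow.

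When $f$ is invertible and $\rho=1$, $\pi_n$ is the classical minimax divergence risk [3]–[8]. Braess and Sauer [5] found its asymptotics for fixed $k$. Paninski [6] gave bounds that are asymptotically tight as $n/k\to0$ or $\infty$, and are numerically within a factor of two in between. Theorem 6 closes that gap. Distribution estimation under LDP is studied in [9]–[12], where the mechanism is chosen to help the estimator. An undisclosed mechanism leads to Huber's contamination model [13], which is studied for pmfs under other losses in [14]; here the contaminated fraction may exceed one half.

Three of our tools have well-known precedents. The bound on an inverse binomial moment comes from the standard analysis of Laplace's estimator (see [8]). Priors with one active symbol in each of several independent blocks are familiar in sparse estimation [15]. The reduction to a scalar Bayes problem follows the minimax Bayes method of [16].

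Section II describes the model and worst-case privacy. Section III states the theorems, and Section IV proves them. Section V gives a heuristic explanation and lists what remains open.

## II. Preliminaries and Worst-Case Privacy

Let $X_1,\dots,X_n$ be independent and identically distributed (i.i.d.) with pmf $P$ on a set $\mathcal X$ of size $r$. Let $f$ map $\mathcal X$ onto $\mathcal Z=\{1,\dots,k\}$, $k\ge2$. Put $m_j=|f^{-1}(j)|$ and $p_j=P(f^{-1}(j))$, and label $\mathcal Z$ so that $m_1\ge\cdots\ge m_k$. We call $f$ *balanced* if all the $m_j$ have a common value $m$. Logarithms are natural.

**Definition 1.** Let $0<\rho\le1$ and $0<\epsilon\le\infty$. A stochastic matrix $W:\mathcal X\to\mathcal Z$ is a *$(\rho,\epsilon)$-query response* (QR) if, for all $x,x',j$,

$$W(f(x)|x)\ge\rho,\qquad W(j|x)\ge e^{-\epsilon}\,W(j|x').$$

The value $\epsilon=\infty$ imposes no LDP requirement. Set

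$$b=\rho e^{-\epsilon},\qquad \delta=\rho-b,\qquad \sigma=1-kb .$$

Thus $(b,\delta,\sigma)=(0,\rho,1)$ when $\epsilon=\infty$. Taking $x'\in f^{-1}(j)$ shows that every QR satisfies

$$W(j|x)\ge b+\delta\,\mathbf 1(f(x)=j).\tag{1}$$

Summing over $j$ gives $\delta\le\sigma$, which we assume throughout. Conversely, a stochastic matrix is a QR if it has the form

$$W(j|x)=\beta_j+\delta\,t(j|x),\qquad \beta_j\ge b,\quad 0\le t(j|x)\le1,\quad t(f(x)|x)=1.\tag{2}$$

Indeed $W(f(x)|x)\ge b+\delta=\rho$, and $\beta_j/(\beta_j+\delta)\ge b/\rho=e^{-\epsilon}$.

**Definition 2.** Let $Z_t$ be the output of $W$ on input $X_t$, independently over $t$. *Distribution privacy* is

$$\pi_n=\sup_W\ \inf_{\widehat P}\ \sup_P\ \mathbb E\,D\big(P\,\|\,\widehat P(Z^n)\big),$$

where $W$ ranges over the $(\rho,\epsilon)$-QRs and $\widehat P$ over all estimators. *Undisclosed privacy* $\pi_n^{\rm un}$ is defined with the order $\inf_{\widehat P}\sup_W\sup_P$. *Sequential privacy* $\pi_n^{\rm seq}$ is defined like $\pi_n^{\rm un}$, except that the QR used at time $t$ may depend on $t$, $P$, $X^{t-1}$, $Z^{t-1}$ and private randomness.

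*Remarks*: (i) For $\epsilon=\infty$, $\pi_n$ is the distribution $\rho$-privacy of [1].

(ii) Clearly $\pi_n\le\pi_n^{\rm un}\le\pi_n^{\rm seq}$. Privacy under time-varying QRs, disclosed or not, also lies between $\pi_n$ and $\pi_n^{\rm seq}$.

Let

$$l=\min\{k,\lfloor\sigma/\delta\rfloor\},\qquad M=m_1+\cdots+m_l .$$

For $\epsilon=\infty$, $\ln M$ is the worst-case privacy of [1, Theorem 3].

**Proposition 1.** *For every $n\ge1$, $\pi_n\ge\ln M$.*

**Proof:** For each $x$ choose an $l$-element set $T_x\subseteq\mathcal Z$ containing $f(x)$, with $T_x=\{1,\dots,l\}$ whenever $f(x)\le l$. The matrix $W(j|x)=(1-l\delta)/k+\delta\mathbf 1(j\in T_x)$ has the form (2). The point masses on the $M$ symbols of the first $l$ atoms all induce the same law of $Z^n$. By Jensen's inequality, any estimator has average risk at least $\ln M$ over them. ∎

## III. Converse and Achievability Theorems

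Our bounds are expressed through one quantity.

**Definition 3.** For $j\in\mathcal Z$, let

$$y_j=\frac1{n(b+\sigma/j)},\qquad L_j=1+\ln(1+y_j),\qquad 
c_j=\begin{cases}1,& j\le l,\\[2pt] \min\Big\{1,\dfrac{\sqrt{nb}+1/L_j}{n\delta}\Big\},& j>l.\end{cases}$$

The *effective alphabet size* after $n$ responses is

$$S=\sum_{j=1}^k m_jc_j .$$

Note that $c_j$ is nonincreasing in $j$ and that $M\le S\le r$.

**Definition 4.** Given positive weights $w_1,\dots,w_k$ depending on $Z^n$, the associated *locally uniform estimator* is $\widehat P(x)=w_{f(x)}/\sum_jm_jw_j$.

Let $N_j$ be the number of responses equal to $j$.

**Theorem 2** (Converse). *For all $f,n,\rho,\epsilon$,*

$$\pi_n^{\rm seq}\le\ln S+4 .$$

*The bound is met by the locally uniform estimator with weights*

$$w_j=c_j(1+y_jN_j)+\mathbf 1(j>l)\min\Big\{1,\frac{(N_j-nb)^+}{n\delta}\Big\}.\tag{3}$$

**Theorem 3** (Achievability). *For all $f,n,\rho,\epsilon$,*

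$$\pi_n\ge\ln S-3.6 .$$

*Remarks*: (i) Together the theorems give our main result:

$$\boxed{\ \ln S-3.6\ \le\ \pi_n\ \le\ \pi_n^{\rm un}\ \le\ \pi_n^{\rm seq}\ \le\ \ln S+4.\ }\tag{4}$$

(ii) The estimator (3) does not depend on $W$, and Theorem 3 holds against all estimators. Secrecy, time variation and adaptivity of the mechanism are together worth at most $7.6$ nats.

If $M\ge2$, then $\pi_n$ and $\ln S$ are both at least $\ln2$, so by (4) they agree to within a factor of $7$. The remaining case $M=1$ occurs exactly when $f$ is invertible and $\sigma<2\delta$.

**Theorem 4.** *Let $f$ be invertible and $\Delta=2\delta-\sigma>0$. Then, for every $n\ge1$,*

$$\frac{\min\{1,\eta\}}{192}\le\pi_n\le26\,\eta,\qquad\text{where}\quad\eta=\frac kn+\frac1\Delta\sqrt{\frac{k(1-\delta)}n}.$$

*Remark*: With (4), this shows that $\pi_n$ is within a universal factor of $\min\{\eta,1+\ln S\}$ when $M=1$. The order of $\pi_n$ is therefore determined for all parameter values.

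When most of $S$ comes from atoms that the querier has barely sampled, the constant in (4) can be found exactly. For $T>1$, call $j$ *$T$-remote* if $j>Tn$ and $c_j<1/T$. Let $S_T$ be the sum of $m_jc_j$ over the $j$ that are not $T$-remote.

**Theorem 5.** *Let $\epsilon=\infty$. Along any sequence of triples $(f,n,\rho)$ for which $S_T/S\to0$ for every fixed $T$, both $\pi_n$ and $\pi_n^{\rm seq}$ equal $\ln S-1+o(1)$. In particular, if $f$ is balanced, $k/n\to\infty$ and $n\rho\ln(k/n)\to\infty$, then*

$$\pi_n=\ln\frac{r}{n\rho\ln(k/n)}-1+o(1).\tag{5}$$

Next, let $n$ be proportional to $k$. Fix $0<\delta\le\sigma\le1$; for each $k$, these determine $b=(1-\sigma)/k$, $\rho$ and $\epsilon$. For $\gamma>0$ define

$$F(\gamma)=\sup\ \mathbb E\Big[\xi\ln\frac{\xi}{\mathbb E[\xi\,|\,N]}\Big].\tag{6}$$

The supremum is over pairs $(\xi,\chi)$ of nonnegative, finitely valued random variables (rvs) with $\mathbb E\xi=\mathbb E\chi=1$. Given the pair, $N$ is Poisson with mean $\gamma[1-\sigma+\delta\xi+(\sigma-\delta)\chi]$.

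**Theorem 6.** *If $f$ is balanced, $k\to\infty$ and $n/k\to\gamma\in(0,\infty)$, then*

$$\pi_n^{\rm un}-\ln m\ \longrightarrow\ F(\gamma)<\infty .$$

*If $\sigma=\delta$, the same holds for $\pi_n$.*

*Remark*: For $\sigma=\delta$, (1) leaves randomized response as the only QR. For $\sigma=1$, the responses are samples of $f(X)$ with Huber contamination at rate $1-\rho$. For $\sigma=\delta=m=1$, we obtain the classical problem.

Finally, let $\epsilon=\infty$ and $\rho<1$. Define *block privacy* $\pi_n^{\rm blk}$ like $\pi_n$, but allow any channel from $\mathcal X^n$ to $\mathcal Z^n$ with $\Pr(Z_t=f(x_t)\mid X^n=x^n)\ge\rho$ for all $t$ and $x^n$. Put

$$\|m\|=\Big(\sum_jm_j^{1/(1-\rho)}\Big)^{1-\rho}.$$

**Theorem 7.** *For all $f$, $n$ and $0<\rho<1$,*

$$\big|\,\pi_n^{\rm blk}-\ln(S+\|m\|)\,\big|\le4 .$$

We close by specializing to invertible $f$ with $\epsilon=\infty$. Since $L_k/L_j\le1+\ln(k/j)$, (4) becomes

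$$\pi_n=\ln\min\Big\{k,\ \frac1\rho+\frac{k}{n\rho\ln(e+k/n)}\Big\}+O(1),$$

uniformly in $k$, $n$ and $\rho$. For fixed $\rho$, a single response leaves privacy $\ln k-\ln\ln k-\ln\rho-1+o(1)$, by (5). Order $k$ responses bring it down to a constant. If $\rho>1/2$, it then decays like $k/n+\sqrt{(1-\rho)k/n}\,/(2\rho-1)$. Block privacy, in contrast, never falls below $(1-\rho)\ln k-4$.

## IV. Proofs of Theorems 2–7

### A. Technical Lemmas

The following lemmas are proved in the Appendix.

**Lemma 8.** *Under any sequential strategy and for any $0\le\alpha\le b+\delta p_j$, the count $N_j$ can be coupled with a $\mathrm{Bin}(n,\alpha)$ rv $N'$ so that $N'\le N_j$.*

**Lemma 9.** *A locally uniform estimator satisfies*

$$\mathbb E\,D(P\|\widehat P)\le\sum_{j:\,p_j>0}p_j\,\mathbb E\ln\frac{p_j}{w_j}+\ln\mathbb E\sum_jm_jw_j .$$

**Lemma 10.** *Let $0<\theta\le n$ and $u=1-e^{-\theta}$, and let the integer-valued rv $N$ stochastically dominate $\mathrm{Bin}(n,\theta/n)$. Then $\mathbb E\ln(1+N)\ge\ln(\theta/u)\geq\ln\theta$. Moreover, for $y\ge1$ and $\lambda=\ln\frac{1+y}2$,*

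$$\mathbb E\ln(1+yN)\ge u\lambda+\ln(\theta/u).$$

**Lemma 11.** *Let $G_1,\dots,G_s$ be disjoint nonempty subsets of $\mathcal Z$, let $A_g=f^{-1}(G_g)$, and let $(v_1,\dots,v_s)$ be a positive pmf. For $j\in G_g$, put $q_j=v_gm_j/|A_g|$ and $\theta_j=n\delta v_g$. Then*

$$\pi_n\ge\sum_gv_g\ln|A_g|-\sum_{j\in\bigcup_gG_g}q_j\,\theta_j\ln\Big(1+\frac{\theta_j}{nb+n\sigma q_j}\Big).\tag{7}$$

We also use two elementary inequalities. For $x\ge0$ and $\nu,q,h>0$,

$$\ln\Big(1+\frac1{x+\nu q}\Big)\le\ln\Big(1+\frac1{x+\nu h}\Big)+\ln^+\frac hq,\qquad q\ln^+\frac hq\le\frac he.\tag{8}$$

Write $d(a,a')=a\ln(a/a')-a+a'\ge0$. The divergence between two pmfs is the sum of $d$ over their coordinates. For a nonnegative rv $\xi$, $\mathbb E\,d(\xi,a')$ is minimized at $a'=\mathbb E\xi$.

### B. Proof of Theorem 2

We bound the two terms of Lemma 9 for the weights (3).

*Step 1: the expected total weight is at most $5S$.* By (1), $\mathbb EN_j=n(b+\sigma a_j)$ for some pmf $a$ on $\mathcal Z$. Hence

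$$y_j\mathbb EN_j=\frac{b+\sigma a_j}{b+\sigma/j}\le1+ja_j .$$

As $m_jc_j$ is nonincreasing, $jm_jc_j\le S$. Therefore

$$\sum_jm_jc_jy_j\,\mathbb EN_j\le S+\sum_ja_j\,jm_jc_j\le2S,\tag{9}$$

and the first terms in (3) contribute at most $3S$.

The second terms occur only if $l<k$, in which case $\sigma/\delta<l+1\le2l$. Lemma 8 with $\alpha=b$ gives

$$\mathbb E(N_j-nb)^+\le\mathbb E(N_j-N')+\mathbb E|N'-nb|\le n\sigma a_j+\sqrt{nb}.$$

So for $j>l$, the second term in (3) has expectation at most $\sigma a_j/\delta+c_j$. These terms contribute at most $2lm_l+(S-M)\le S+M\le2S$.

*Step 2: $\mathbb E\ln(p_j/w_j)\le\ln10.8$ whenever $p_j>0$.* If $c_j=1$, then $w_j\ge p_j$. Otherwise $j>l$ and $n\delta c_j=\sqrt{nb}+1/L_j$. Put $\theta=n\delta p_j$.

Suppose that $y_j\ge1$. Then $n\delta w_j\ge(1+y_jN_j)/L_j$. Apply Lemmas 8 and 10, with $\lambda=L_j-1-\ln2$. Since $\ln x-x\le-1$,

$$\mathbb E\ln\frac{p_j}{w_j}\le\ln(uL_j)-uL_j+u(1+\ln2)\le\ln2 .$$

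Suppose that $y_j<1$, and write $\mu=n\delta c_j$. Then $nb\le\mu^2$ and $1/\mu\le L_j<1.7$. As $\theta\le n\delta$,

$$n\delta w_j\ge\mu+\min\{\theta,(N_j-nb)^+\}.$$

If $\theta\le2\mu$, then $p_j/w_j\le2$. Let $\theta>2\mu$. By Lemma 8, $N_j$ dominates a binomial rv with mean $nb+\theta$ and variance at most $nb+\theta$. Chebyshev's inequality gives $\Pr(N_j-nb<\theta/2)\le4(nb+\theta)/\theta^2$. Thus

$$\mathbb E\frac{p_j}{w_j}\le2+\frac\theta\mu\cdot\frac{4(nb+\theta)}{\theta^2}=2+\frac{4nb}{\mu\theta}+\frac4\mu\le10.8,$$

and Jensen's inequality completes the step.

By Lemma 9, the risk is at most $\ln(54S)<\ln S+4$. ∎

### C. Proof of Theorem 3

*Step 1: grouping the atoms.* Fix an index $j_0$ and a size $V>0$. Scan $j=j_0,j_0+1,\dots,k$, and close a group as soon as its atoms contain at least $V$ symbols. This produces groups $G_g$ with $V\le|A_g|<V+m_1$, and a remainder with fewer than $V$ symbols. Let $\underline c_g=\min_{j\in G_g}c_j$. On the group or remainder that follows $G_g$, we have $c_j\le\underline c_g$. Hence

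$$\sum_{j\ge j_0}m_jc_j\le(V+m_1)\Big(c_{j_0}+\sum_g\underline c_g\Big).\tag{10}$$

If $M\ge S/11$, the theorem follows from Proposition 1. Otherwise take $j_0=l+1$ and $V=S/11>M\ge m_1$. The left side of (10) is $S-M>10V$, so $\sum_g\underline c_g>4$. We apply Lemma 11 with $v_g$ proportional to $\underline c_g$. The first sum in (7) is at least $\ln V$. Also $v_g\le c_j/4$ for $j\in G_g$, so that

$$\theta_j\le\tfrac12\max\{\sqrt{nb},\,1/L_j\}.\tag{11}$$

*Step 2: bounding the second sum in (7).* Put $\nu=n\sigma$ and $h_j=\nu/(\nu+j)^2$. Then $\sum_jh_j\le1$. The function $\phi(x)=(x/(1+x))^2$ has derivative at most $1$ on $[0,\infty)$, so

$$nb+\nu h_j=nb+\phi(\nu/j)\ge\phi(nb+\nu/j)=(1+y_j)^{-2}.$$

With (8), this gives

$$\ln\Big(1+\frac1{nb+\nu q_j}\Big)\le\ln\big(1+(1+y_j)^2\big)+\ln^+\frac{h_j}{q_j}\le2L_j+\ln^+\frac{h_j}{q_j}.\tag{12}$$

Consider the factor $\theta_j\ln(1+\theta_j/(nb+\nu q_j))$ in (7). If $\sqrt{nb}\ge1/L_j$, it is at most $\theta_j^2/(nb)\le1/4$ by (11). Otherwise $\theta_j\le1/(2L_j)\le1/2$, and it is at most $1+\frac12\ln^+(h_j/q_j)$ by (12). The $q_j$ sum to one, so by (8) the second sum in (7) is at most $1+1/(2e)$. Therefore

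$$\pi_n\ge\ln S-\ln11-1-\frac1{2e}>\ln S-3.6 .\qquad∎$$

### D. Proof of Theorem 4

Identify $\mathcal X$ with $\mathcal Z$. Write $\eta=k/n+\zeta$, so that $\zeta^2=k(1-\delta)/(n\Delta^2)$.

*Converse.* Given $W$, let $\Gamma$ be the matrix with entries $\Gamma(x,j)=W(j|x)-b$. It is nonnegative, with row sums $\sigma$ and diagonal entries at least $\delta$. Hence $\|z\Gamma\|_1\ge\Delta\|z\|_1$ for every row vector $z$.

Let $\tilde p=(N_j/n-b)_{j}\,\Gamma^{-1}$, and let $\bar p$ be the empirical pmf of the unobserved $X^n$. Writing $\mathbf 1_z$ for the point mass at $z$,

$$Y:=\tilde p-\bar p=\frac1n\sum_t\big(\mathbf 1_{Z_t}-W(\cdot|X_t)\big)\Gamma^{-1}$$

is an average of i.i.d. centered vectors. We have $\|\mathbf 1_z-W(\cdot|x)\|_1=2(1-W(z|x))$, and

$$\mathbb E(1-W(Z_1|X_1))^2\le1-\mathbb E\,W(Z_1|X_1)\le1-\delta^2\le2(1-\delta).$$

It follows that $\mathbb E\|Y\|_2^2\le8\zeta^2/k$ and $\mathbb E\|Y\|_1\le3\zeta$.

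Put $\tau=\eta/k\ge1/n$. The querier uses the weights $w_x=\tilde p_x^++\tau$. We compare them with $w_x^0=\bar p_x+\tau$, noting that $|w_x-w_x^0|\le|Y_x|$. Then $\ln\mathbb E\sum_xw_x\le\eta+3\zeta$. Also $\mathbb E\ln(p_x/w_x^0)\le0$, by Lemma 10. It remains to bound $p_x\ln(w_x^0/w_x)$.

If $\bar p_x\ge p_x/2$, then $p_x\le2(w_x+|Y_x|)$, and

$$p_x\ln(w^0_x/w_x)\le p_x|Y_x|/w_x\le2|Y_x|+2Y_x^2/\tau .$$

The complementary event has probability at most $e^{-np_x/8}$ by Chernoff's bound. On it,

$$p_x\ln(w_x^0/w_x)\le p_x\ln(1+np_x/2)\le np_x^2/2 .$$

So this event contributes at most $\frac1{2n}\max_{z\ge0}z^2e^{-z/8}<18/n$ to the expectation. By Lemma 9, the risk is at most

$$\eta+3\zeta+6\zeta+16\zeta+18k/n\le26\eta .$$

*Achievability.* Let $s=\lfloor k/2\rfloor\ge k/3$. Make $2g-1$ and $2g$ partners for $g\le s$; if $k$ is odd, assign to $k$ the partner $1$. Write $x'$ for the partner of $x$. The matrix

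$$W(j|x)=b+\delta\mathbf 1(j=x)+(\sigma-\delta)\mathbf 1(j=x')$$

has the form (2). With independent fair bits $B_1,\dots,B_s$ and $t=\min\{1,\eta\}/24$, let

$$P(2g)=tB_g/s,\qquad P(2g-1)=(1-tB_g)/s .$$

The bit $B_g$ moves only the probabilities of the responses $2g-1$ and $2g$. Each deviates from its mean by $\Delta t/(2s)$. Both means are at least

$$b+\frac{\sigma-\delta+\Delta t/2}{s}\ge\frac1s\Big(\frac{1-\delta}3+\frac{\Delta t}2\Big).$$

Let $B_{-g}$ denote the other bits. Bounding divergence by chi-square divergence,

$$I(B_g;Z^n)\le nI(B_g;Z_1|B_{-g})\le\frac{n\Delta^2t^2}{2s\,[(1-\delta)/3+\Delta t/2]}\le\min\Big\{\frac{9t^2}{2\zeta^2},\frac{3nt}k\Big\}\le\frac14 .$$

The last step uses $t\le\max\{\zeta,k/n\}/12$. Let $\widehat B_g=\mathbb E[B_g|Z^n]$. Pinsker's inequality gives $\mathbb E\,\widehat B_g(1-\widehat B_g)\ge1/8$. So every estimator satisfies

$$\mathbb E\,d\big(P(2g),\widehat P(2g)\big)\ge\frac ts\,\mathbb E\Big[\widehat B_g\ln\frac1{\widehat B_g}\Big]\ge\frac t{8s}.$$

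Summing over $g$ gives $\pi_n\ge t/8$. ∎

### E. Proof of Theorem 5

Here $y_j=j/n$. The $T$-remote indices form a final segment of $\{l+1,\dots,k\}$, and on it $c_j=1/(n\rho L_j)$. Fix $0<\kappa<1$ and $T>1/\kappa$.

*Converse.* For indices that are not remote, use $30$ times the weights (3). Step 1 of Section IV-B, restricted to this initial segment, bounds their expected total weight by $150S_T=o(S)$. Step 2 gives $\mathbb E\ln(p_j/w_j)\le\ln(10.8/30)<-1$.

For remote indices, use $w_j=c_j(1+\kappa y_jN_j)$. By (9), their expected total weight is at most $(1+2\kappa)S$. Apply Lemma 10 with $\theta=n\rho p_j$ and $\lambda=\ln\frac{1+\kappa y_j}2>0$:

$$\mathbb E\ln\frac{p_j}{w_j}\le\ln(uL_j)-u\lambda\le-1+\ln\frac{L_j}\lambda .$$

Since $y_j>T$, this is at most $-1+\kappa$ once $T$ is large enough in terms of $\kappa$. By Lemma 9,

$$\limsup\,(\pi_n^{\rm seq}-\ln S)\le-1+\kappa+\ln(1+2\kappa).$$

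*Achievability.* Group the remote atoms as in Section IV-C, with $V=(1-\kappa)S$. We have $m_1\le S_T=o(S)$ and $c_{j_0}<1/T<\kappa$. So (10) shows that eventually $\sum_g\underline c_g\ge1$. With $v_g$ proportional to $\underline c_g$, we get $\theta_j\le1/L_j\le1$.

Apply (8) with $h_j=n^\kappa/j^{1+\kappa}$. These numbers satisfy

$$\sum_{j>n}h_j\le\frac1\kappa,\qquad \ln\Big(1+\frac1{nh_j}\Big)=\ln(1+y_j^{1+\kappa})\le(1+\kappa)L_j .$$

As $L_j\ge\ln T$, the second sum in (7) is at most $1+\kappa+1/(e\kappa\ln T)$. The first sum is at least $\ln((1-\kappa)S)$. Letting $T\to\infty$ and then $\kappa\to0$ proves the first assertion.

For (5), put $\Lambda=\ln(k/n)$. There are $o(k)$ indices $j\le\max\{1/\rho,k/\Lambda^2\}$. They contribute to $S$ at most

$$m\Big(\frac1\rho+\frac k{n\rho\Lambda^2}\Big)=o\Big(\frac r{n\rho\Lambda}\Big).$$

On all other indices $L_j/\Lambda\to1$ uniformly, and these indices are eventually $T$-remote. Hence $S\sim r/(n\rho\Lambda)$ and $S_T/S\to0$. ∎

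### F. Proof of Theorem 6

*Step 1: reduction to a Bayes problem.* By (1), the response pmf is $(b+\delta p_j+(\sigma-\delta)a_j)_j$ for some pmf $a$. Every $a$ is realized by the QR

$$W(j|x)=b+(\sigma-\delta)a_j+\delta\mathbf 1(f(x)=j).$$

Let $R_n=\inf_{\hat p}\sup_{p,a}\mathbb E\,D(p\|\hat p(Z^n))$, where $\hat p$ estimates the pmf $p$ on $\mathcal Z$. Then $\pi_n^{\rm un}=\ln m+R_n$. Lemma 9 gives "$\le$". For "$\ge$", use the QR above, place the mass $p_j$ on a uniformly chosen symbol of atom $j$, and apply Jensen's inequality.

For a finitely supported prior $\Pi$ on $(p,a)$, let $r_n(\Pi)$ be the Bayes risk. It is nonincreasing in $n$ and lies in $[0,\ln k]$. We claim that

$$R_n=\sup_\Pi r_n(\Pi).\tag{13}$$

Fan's theorem [17] permits the exchange of minimum and supremum for a function that is continuous and convex in a variable ranging over a compact convex set, and concave in the other variable. Apply it to estimators whose entries are all at least $\kappa/k$. Replacing $\hat p$ by $(1-\kappa)\hat p+\kappa/k$ costs at most $-\ln(1-\kappa)$, so letting $\kappa\to0$ gives (13).

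Put $\xi_j=kp_j$ and $\chi_j=ka_j$. Suppose that the number of samples is an independent Poisson rv $n'$ with mean $\gamma'k$. Given $(p,a)$, the counts $N^k=(N_1,\dots,N_k)$ are then independent and Poisson as in (6), with $\gamma'$ in place of $\gamma$. They are sufficient, so

$$\mathbb E\,r_{n'}(\Pi)=\frac1k\sum_j\mathbb E\,d\big(\xi_j,\mathbb E[\xi_j|N^k]\big).\tag{14}$$

Denote the objective in (6), for arbitrary means, by

$$J_\gamma(\xi,\chi)=\min_g\mathbb E\,d(\xi,g(N)).$$

It is a nonnegative concave function of the law of $(\xi,\chi)$.

*Step 2: converse.* Let $\gamma'<\gamma$. The right side of (14) is at most $k^{-1}\sum_jJ_{\gamma'}(\xi_j,\chi_j)$. The average of the laws of the pairs $(\xi_j,\chi_j)$ has both means equal to $1$. By concavity, (14) is therefore at most $F(\gamma')$. The left side of (14) is at least $\Pr(n'\le n)\,r_n(\Pi)$, and $\Pr(n'\le n)\to1$. So (13) gives $\limsup R_n\le F(\gamma')$.

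Let $z=\gamma'/\gamma$, and let $(\xi,\chi)$ have unit means. The observation for $(z\xi,z\chi)$ at level $\gamma$ is the observation for $(\xi,\chi)$ at level $\gamma'$ plus independent Poisson noise. Hence

$$zJ_{\gamma'}(\xi,\chi)\le J_\gamma(z\xi,z\chi).$$

Mixing the law of $(z\xi,z\chi)$ with an arbitrarily small multiple of a suitable point mass restores unit means. Concavity and nonnegativity then give $J_\gamma(z\xi,z\chi)\le F(\gamma)$. Thus $F(\gamma')\le F(\gamma)/z$. Letting $\gamma'\uparrow\gamma$ yields $\limsup R_n\le F(\gamma)$.

*Step 3: achievability.* Let $\gamma'>\gamma$, and fix a pair $(\xi,\chi)$ with unit means that takes $s$ values. Round its probabilities to multiples of $1/k$, and rescale each coordinate to restore its unit mean. The resulting law $Q_k$ converges to the original in both values and probabilities. Its values are bounded by some constant $K$.

Let $\Pi$ make the sequence $U_j=(\xi_j,\chi_j)$, $j=1,\dots,k$, uniform over all sequences of type $Q_k$. Then $p$ and $a$ are pmfs, and each $U_j$ has law $Q_k$. The channel from $U^k$ to $N^k$ is memoryless, so $I(U^k;N^k)\le\sum_jI(U_j;N_j)$. Consequently

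$$\sum_jI(U_j;N^k|N_j)\le\sum_jH(U_j|N_j)-H(U^k|N^k)\le kH(Q_k)-H(U^k)\le s\ln(k+1).$$

The last step holds because the type class has at least $(k+1)^{-s}e^{kH(Q_k)}$ elements [18, Theorem 11.1.3].

Let $\hat\xi_j=\mathbb E[\xi_j|N^k]$ and $\tilde\xi_j=\mathbb E[\xi_j|N_j]$. The $j$th summand in (14) equals $J_{\gamma'}(Q_k)-\mathbb E\,d(\hat\xi_j,\tilde\xi_j)$. Pass the two posteriors of $U_j$ through the binary channel that outputs $1$ with probability $\xi_j/K$. Data processing gives

$$\mathbb E\,d(\hat\xi_j,\tilde\xi_j)\le K\,I(U_j;N^k|N_j).$$

Therefore

$$R_n\ge\mathbb E\,r_{n'}(\Pi)-\Pr(n'<n)\ln k\ge J_{\gamma'}(Q_k)-\frac{Ks\ln(k+1)}k-\Pr(n'<n)\ln k .$$

The probability on the right is exponentially small in $k$. For fixed $s$, $J$ is continuous in the level, the values and the probabilities, by dominated convergence. Letting $k\to\infty$ and then $\gamma'\downarrow\gamma$ gives $\liminf R_n\ge J_\gamma(\xi,\chi)$. Hence $\liminf R_n\ge F(\gamma)$.

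Since $S/m$ stays bounded, Theorem 2 shows that $F(\gamma)<\infty$. If $\sigma=\delta$, there is only one QR, and so $\pi_n=\pi_n^{\rm un}$. ∎

### G. Proof of Theorem 7

*Achievability.* Toss one coin. With probability $\rho$ answer every query correctly, and otherwise answer $1$ to every query. Let $P$ be a point mass at a random symbol that falls in atom $j$ with probability $q_j$ and is uniform there. Even if the coin is revealed, the Bayes risk is

$$(1-\rho)H(q)+\sum_jq_j\ln m_j .$$

For $q_j\propto m_j^{1/(1-\rho)}$ this equals $\ln\|m\|$. Also $\pi_n^{\rm blk}\ge\pi_n\ge\ln S-3.6$. The lower bound follows because $\ln(1+e^{3.6})<4$.

*Converse.* Put

$$\bar S=S+\|m\|,\qquad \bar c_j=c_j+\Big(\frac{m_j}{\|m\|}\Big)^{\rho/(1-\rho)},\qquad \bar y_j=\frac{\bar S}{nm_j\bar c_j}.$$

Then $\sum_jm_j\bar c_j=\bar S$. Since $m_j\bar c_j$ is nonincreasing, $\bar y_j\ge j/n$. Use the weights $w_j=\bar c_j(1+\bar y_jN_j)$, for which $\sum_jm_jw_j=2\bar S$.

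Fix $j$ with $\theta=np_j>0$. Let $\tilde N\sim\mathrm{Bin}(n,p_j)$ count the $t$ with $f(X_t)=j$. Let $N^*\le N_j$ count those among them that are answered correctly. Then $0\le N^*\le\tilde N$ and $\mathbb E[N^*|X^n]\ge\rho\tilde N$. By concavity of the logarithm,

$$\mathbb E\ln\frac{p_j}{w_j}\le\Psi:=\ln\frac{p_j}{\bar c_j}-\rho\,\mathbb E\ln(1+\bar y_j\tilde N).$$

As $\bar c_j^{\,1-\rho}\ge(m_j/\bar S)^\rho$, we have

$$\ln\frac{p_j}{\bar c_j}-\rho\ln(\bar y_j\theta)\le(1-\rho)\ln p_j\le0.\tag{15}$$

If $c_j=1$, then $\Psi\le0$. If $\bar y_j\le1$, then $1+\bar y_j\tilde N\ge\bar y_j(1+\tilde N)$, so Lemma 10 and (15) again give $\Psi\le0$.

Otherwise let $\lambda=\ln\frac{1+\bar y_j}2\ge\ln\bar y_j-\ln2$ and $\Lambda=\rho(\lambda+2)$. Note that $\Lambda\ge\rho L_j$, so $p_j/\bar c_j\le\theta\Lambda$. Lemma 10, used with (15) and with this last bound respectively, gives

$$\Psi\le\ln2+\Lambda e^{-\theta},\qquad \Psi\le\ln(\theta\Lambda)-u\Lambda+2 .$$

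Here $u=1-e^{-\theta}\ge\min\{1,\theta\}/2$. There are three cases.

- If $\theta\ge\Lambda$, the first bound is at most $\ln2+1/e$.
- If $\theta\le1$, the second is at most $\ln2+1$.
- If $1<\theta<\Lambda$, the second is at most $2\ln\Lambda-\Lambda/2+2\le2\ln4$.

By Lemma 9, the risk is at most $\ln(2\bar S)+2\ln4<\ln\bar S+4$. ∎

## V. Discussion

The form of $S$ has a simple heuristic explanation. The number $c_j$ is roughly the largest mass that the user can hide in atom $j$. Mass $v$ raises the probability of response $j$ by $\delta v$. The background against which this is seen consists of the floor $b$ imposed by LDP and a share of the free mass $\sigma$. That share is of order $\sigma/j$ at best if it is to serve $j$ atoms. The querier then gains about

$$n\delta v\,\ln\Big(1+\frac{\delta v}{b+\sigma/j}\Big)$$

nats. For $j$ at least of order $n$, this reaches one nat when $v$ is of order $c_j$. The first $l$ atoms can be merged, and so can hide any mass. A querier who must allow for mass $c_j$ on every symbol of atom $j$ pays the normalization $\ln\sum_jm_jc_j$.

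Theorem 7 shows that the independence of errors matters much more than the stationarity or secrecy of the mechanism. If recoverability holds conditionally on the past, (4) applies. If it holds only for each response separately, the user can withhold all answers together and retain privacy $\ln\|m\|$ for all $n$.

Some questions remain. The constants in (4) and in Theorem 4 have not been optimized, and we do not have an exact formula for $\pi_1$ on a fixed alphabet. When $\sigma>\delta$, Theorem 6 is exact for undisclosed mechanisms but gives only an upper bound for $\pi_n$. The proportional limit of $\pi_n$ in that case is open.

## Appendix: Proofs of Lemmas 8–11

**Proof of Lemma 8:** By (1), the conditional probability $\alpha_t$ of $Z_t=j$ given the past is at least $b+\delta p_j$. Retain an occurrence of $j$ at time $t$ with probability $\alpha/\alpha_t$. The indicators of the retained occurrences are i.i.d. Bernoulli$(\alpha)$. ∎

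**Proof of Lemma 9:** Since $P(x)\le p_{f(x)}$,

$$D(P\|\widehat P)\le\sum_{j:\,p_j>0}p_j\ln\frac{p_j}{w_j}+\ln\sum_jm_jw_j .$$

Take expectations and apply Jensen's inequality to the last term. ∎

**Proof of Lemma 10:** By monotonicity we may assume that $N\sim\mathrm{Bin}(n,\theta/n)$. Then

$$\mathbb E\frac1{1+N}=\int_0^1\Big(1-\frac{\theta z}n\Big)^ndz\le\int_0^1e^{-\theta z}dz=\frac u\theta .$$

Jensen's inequality gives the first assertion. For $N,y\ge1$ we have $1+yN\ge(1+y)(1+N)/2$. Hence $\ln(1+yN)\ge\lambda\mathbf 1(N\ge1)+\ln(1+N)$ for all $N\ge0$. The second assertion follows because $\Pr(N\ge1)\ge u$ and $\lambda\ge0$. ∎

**Proof of Lemma 11:** Put $q_j=0$ outside the groups, so that $q$ is a pmf. The user takes

$$W(j|x)=b+(\sigma-\delta)q_j+\delta\mathbf 1(f(x)=j),$$

which has the form (2). Let $U_1,\dots,U_s$ be independent with $U_g$ uniform on $A_g$, and let $P$ put mass $v_g$ on $U_g$. For any estimator,

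$$D(P\|\widehat P)=\sum_gv_g\ln\frac{v_g}{\widehat P(A_g)}+\sum_gv_g\ln\frac{\widehat P(A_g)}{\widehat P(U_g)}.$$

The first sum is nonnegative. The second has expectation at least $\sum_gv_gH(U_g|Z^n)$. Let $U_{-g}$ denote the other $U$'s. Since the $U$'s are independent and the responses are conditionally i.i.d.,

$$H(U_g|Z^n)\ge\ln|A_g|-nI(U_g;Z_1|U_{-g}).$$

Only the probabilities of the responses $j\in G_g$ depend on $U_g$. They equal

$$\alpha_j=\beta_j+\delta v_g\mathbf 1(f(U_g)=j),\qquad\beta_j=b+(\sigma-\delta)q_j,$$

and have means $\bar\alpha_j=b+\sigma q_j\ge\beta_j$. Jensen's inequality gives $\beta_j\,\mathbb E\ln(\alpha_j/\bar\alpha_j)\le0$, where this term is read as zero if $\beta_j=0$. Also $v_g\Pr(f(U_g)=j)=q_j$. Thus

$$I(U_g;Z_1|U_{-g})=\sum_{j\in G_g}\mathbb E\Big[\alpha_j\ln\frac{\alpha_j}{\bar\alpha_j}\Big]\le\sum_{j\in G_g}\delta q_j\ln\Big(1+\frac{\delta v_g}{b+\sigma q_j}\Big).$$

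Multiplying by $nv_g$ and summing over $g$ bounds the Bayes risk below by the right side of (7). ∎
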